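\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bd}{\dim_{\mathrm{B}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm{B}}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\type}{\operatorname{type}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ord}{\operatorname{ord}}

\title{The box dimension of self-affine sponges in $\mathbb{R}^3$\\ with overlapping projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

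\begin{abstract}
We prove that a self-affine set in $\R^3$ generated by generalised permutation matrices has a box dimension whenever the open set condition holds, and we identify it as the root of a pressure function. Nothing is assumed about the permutations, the ordering of the contraction ratios, or the overlaps in the projections. This closes the gap between the bounds of Fraser and Jurga. The main step is an asymptotic formula for covering a principal planar projection by rectangles. It shows that in the plane the box dimension of such sets exists with no separation condition at all. By examples of Banaji, both statements fail one dimension higher. We also prove that the quasi-Assouad and box dimensions agree for self-similar sets in the line with algebraic or commensurable ratios and arbitrary translations.
\\ \\
\emph{Mathematics Subject Classification} 2020: primary: 28A80, 37C45, secondary: 11G50.
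\\ \\
\emph{Key words and phrases}: self-affine set, box dimension, overlaps, quasi-Assouad dimension.
\end{abstract}

\section{Introduction}

A \emph{sponge} is a self-affine set whose defining matrices are generalised permutation matrices. Two results from the last few months have sharpened the question of which sponges have a box dimension.

\begin{enumerate}
\item The box dimension of a self-affine set was long expected to exist. Banaji \cite{Ban} has constructed an overlapping sponge in $\R^3$, and a strongly separated sponge in $\R^4$, for which it does not. He asks whether a self-affine set can behave in this way in the plane, or in $\R^3$ under strong separation.
\item The exact overlaps conjecture on the line has been proved by OpenAI \cite{O} and by Kittle and Kogler \cite{KK}, and Rapaport \cite{R} has extended it to diagonal self-affine sets. Rapaport's theorem excludes exact overlaps in every coordinate, so it leaves out the carpet-like sets.
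\end{enumerate}

Fraser and Jurga \cite{FJ} gave an upper bound for the upper box dimension of every sponge in $\R^3$, and a lower bound for the lower box dimension of three classes of separated sponges. Their bounds meet if two conjectures about projections are true. Our aim is an unconditional formula for all separated sponges in $\R^3$. Two difficulties stand in the way.

\begin{enumerate}
\item Cylinders in a projection which cannot be told apart at their own scale may separate at a finer one. Such clusters are responsible for Banaji's examples. In \cite{FJ} they are controlled by a quasi-Assouad dimension, which is not known in general to equal the box dimension.
\item Outside the three classes, the singular value function of \cite{FJ} can give the wrong answer, as an example in that paper shows.
\end{enumerate}

The second difficulty is resolved by a formula for covering planar projections by rectangles of any eccentricity. For the first we use two complementary arguments.

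\begin{enumerate}
\item If the contraction ratios are algebraic or commensurable, we show that a system on the line of dimension less than one has no exponentially large clusters. The proof carries a counting idea from \cite{O,KK} over to stationary measures, for which there is no independence.
\item For all other ratios we do not exclude large clusters. Instead we show that they can be converted, with negligible loss, into families of disjoint cylinders. This uses a lower bound for heights of algebraic points on curves.
\end{enumerate}

Together these give the box dimension of every sponge in $\R^3$ with the open set condition, and of every sponge in the plane. In particular, both of Banaji's questions are settled for sponges.

Section \ref{prel} recalls definitions and earlier work. Sections \ref{sponges} and \ref{pressure} introduce the quantities in our formulae, and Section \ref{results} states the results. Sections \ref{notation} to \ref{mainproof} contain the proofs, and Section \ref{example} works out an example.

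\section{Preliminaries}\label{prel}

Logarithms are to base $2$. For a bounded set $E$, let $N_\delta(E)$ be the least number of cubes of side $\delta$ that cover it. The upper and lower limits of $\log N_\delta(E)/(-\log\delta)$ as $\delta\to0$ are $\ubd E$ and $\lbd E$, and we write $\bd E$ when they agree. The quasi-Assouad dimension $\qad E$ of L\"u and Xi \cite{LX} is the infimum of those $s$ with the following property: for each $\theta>0$ there is $C$ such that $N_r(E\cap B(u,R))\le C(R/r)^s$ whenever $u\in E$ and $0<r\le R^{1+\theta}<1$. It is at least $\ubd E$.

Let $\{S_i\}_{i\in\I}$ be a finite family of invertible affine contractions with attractor $F=\bigcup_iS_i(F)$. For a word $w=i_1\cdots i_n$, put $S_w=S_{i_1}\circ\cdots\circ S_{i_n}$ and let $A_w$ be its linear part. The \emph{open set condition} (OSC) asks for a non-empty open set $O$ such that the $S_i(O)$ are disjoint subsets of $O$. It follows from strong separation, and from the cuboidal open set condition of \cite{FJ}.

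A \emph{graph-directed system on the line} is a finite directed graph in which every vertex has an outgoing edge and every edge $e$ carries a contracting similarity $\varphi_e$ of $\R$ mapping $[0,1]$ into itself. A path $w$ gives a composition $\varphi_w(u)=r_wu+\tau_w$, with \emph{ratio} $r_w$ and \emph{translation} $\tau_w$. The \emph{limit set} consists of the points coded by infinite paths. We call the system \emph{tame} if the ratios of its cycles are either all algebraic or pairwise multiplicatively dependent. This places no restriction on the translations, and it holds if all edges have the same ratio.

For planar sponges with disjoint open rectangles, the box dimension was found in increasing generality in \cite{Bar,FW,Fr1}. Overlapping carpets have been treated under exponential separation of the projected systems \cite{FS,P} and under weak separation \cite{BD}. In higher dimensions, Kolossv\'ary \cite{K} gave a variational formula for diagonal sponges whose relevant principal projections satisfy the OSC once coinciding maps are identified. Rapaport \cite{R} showed that a diagonal sponge has the affinity dimension if no coordinate has exact overlaps and no two coordinates have the same contraction ratios for every map. Each of these results restricts the overlaps.

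Whether $\qad E=\bd E$ for every self-similar set $E\subset\R$ is a well-known question, see \cite[Question 17.5.3]{Fr2}. The known cases rest on weak or exponential separation, the latter through Shmerkin's theorem \cite{S}, see \cite{FY,BF}.

\section{Self-affine sponges}\label{sponges}

Let $F\subset\R^d$ be a sponge. After conjugating by a homothety, we assume that each $S_i$ maps $[0,1]^d$ into itself. The letters $x,y,z$ denote distinct coordinate axes, and $\pi_x$, $\pi_{xy}$ denote the coordinate projections. For each word $w$ there are a permutation $\sigma_w$ of the axes and similarities $\varphi_{x,w}$ of $\R$ with
\[
\pi_x\circ S_w=\varphi_{x,w}\circ\pi_{\sigma_w(x)} .
\]
We call $\varphi_{x,w}$ the \emph{$x$-map} of $w$, and speak of its \emph{$x$-ratio}, its \emph{$x$-translation} and its \emph{$x$-interval} $\varphi_{x,w}([0,1])$. The length of this interval is written $2^{-\chi_x(w)}$.

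Let $G$ be the group generated by the $\sigma_i$. Form a graph with vertex set $G$ and an edge $(g,i)$ from $g$ to $\sigma_ig$ for each $g\in G$ and $i\in\I$. It is strongly connected. Words correspond to paths starting at the identity, and \emph{diagonal words}, meaning those with $A_w$ diagonal, correspond to closed paths. The vector $\type(w)$ records how often the path uses each edge. It determines the length of $w$ and the matrix $A_w$. The type of a diagonal word is a circulation: at each vertex the incoming and outgoing counts agree. Conversely, by Euler's theorem, every strictly positive integer circulation is the type of a diagonal word.

Giving the edge $(g,i)$ the map $\varphi_{g(x),i}$ produces a graph-directed system on the line, the \emph{$x$-system}. The paths starting at $g$ code $\pi_{g(x)}F$. These sets are graph-directed self-similar, so their box dimensions exist, and they all have the same value
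\[
p_x=\bd\pi_xF .
\]

We recall the three classes of sponges in $\R^3$ from \cite{FJ}. An \emph{$S_3$-sponge} is one for which $G$ is the full symmetric group. An \emph{ordered sponge} has diagonal matrices, and one ordering of the axes arranges the contraction ratios of every map in decreasing order. In an \emph{$S_2$-partially ordered sponge}, every map preserves the third axis and contracts it at least as strongly as the other two, some map swaps the other two, and some map does not.

\begin{defn}
A \emph{block} is a non-empty set $W$ of words with a common length $\len W\ge1$ and a common diagonal linear part. Given axes $x,y$, it is \emph{separated} if the rectangles $\pi_{xy}S_w([0,1]^d)$, $w\in W$, are pairwise disjoint. We define
\[
q_{xy}=\sup_{W\text{ separated}}\ \frac{\log|W|-p_x\chi_x(W)}{\chi_y(W)} .
\]
\end{defn}

If $W$ is separated, then so is the block $W^k$ of $k$-fold concatenations, and each of its rectangles meets $\pi_xF\times\pi_yF$. Covering this product by rectangles of the same size and letting $k\to\infty$ gives
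\begin{equation}\label{deficit}
D(W):=p_x\chi_x(W)+p_y\chi_y(W)-\log|W|\ge0 .
\end{equation}
Since $p_y-q_{xy}=\inf_W D(W)/\chi_y(W)$, we have $q_{xy}\le p_y$.

\section{Modified singular value functions and pressure}\label{pressure}

For $a,b\ge0$ define
\[
\Theta_{xy}(a,b)=\max\{p_xa+q_{xy}b,\ p_yb+q_{yx}a\}.
\]
Now let $d=3$. For a word $w$, let $r_x=r_x(w)$ be the factor by which $A_w$ contracts the axis $x$, and name the axes so that $r_x\ge r_y\ge r_z$. For $s\in\R$ our \emph{modified singular value function} is
\begin{align*}
\psi^s(w)&=2^{\Theta_{xy}(\log(r_x/r_z),\,\log(r_y/r_z))}\,r_z^s\\
&=\max\Big\{r_x^{p_x}r_y^{q_{xy}}r_z^{s-p_x-q_{xy}},\ r_y^{p_y}r_x^{q_{yx}}r_z^{s-p_y-q_{yx}}\Big\}.
\end{align*}
Since $\Theta_{xy}(a,0)=p_xa$, ties do not affect the value. Thus $\log\psi^s(w)$ is a continuous, piecewise linear, homogeneous function of the logarithms of the three factors. The \emph{pressure}
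\[
P(s)=\limsup_{n\to\infty}\Big(\sum_{w\in\I^n}\psi^s(w)\Big)^{1/n}
\]
is continuous and decreases strictly from $\infty$ to $0$, because $r_z(w)$ lies between two exponentially decaying functions of $n$. Let $s_0$ be the solution of $P(s_0)=1$.

The lower singular value function of \cite{FJ} is
\[
\underline\psi^s(w)=(r_x/r_y)^{p_x}\,(r_y/r_z)^{\lbd\pi_{xy}F}\,r_z^s .
\]
(There the projections are indexed by the images of these axes under $A_w$, which does not change their dimensions.) The upper function has $\qad\pi_xF$ and $\ubd\pi_{xy}F$ as its exponents. Let $\underline{s_0}\le\overline{s_0}$ be the roots of the corresponding pressures. The main theorem of \cite{FJ} says that $\ubd F\le\overline{s_0}$ for every sponge, and that $\lbd F\ge\underline{s_0}$ for the three classes above under the cuboidal open set condition.

\section{Main results}\label{results}

\begin{thm}\label{main}
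Every sponge $F\subset\R^3$ satisfies $\ubd F\le s_0\le\underline{s_0}$. If the OSC holds, then the box dimension exists and
\[
\bd F=s_0 .
\]
For $S_3$-sponges, $S_2$-partially ordered sponges and ordered sponges, $s_0=\underline{s_0}$.
\end{thm}

So the lower bound of \cite{FJ} is the true value wherever it was proved, and $\underline{s_0}$ is an upper bound for every sponge. The theorem follows from a statement about planar projections which needs no separation. Let $N_{xy}(a,b)$ be the number of cells of the $2^{-a}\times2^{-b}$ grid that meet $\pi_{xy}F$.

\begin{thm}\label{planar}
For every sponge $F\subset\R^d$ with $d\ge2$, and any two axes $x,y$,
\[
\log N_{xy}(a,b)=\Theta_{xy}(a,b)+o(a+b)\qquad(a,b\ge0,\ a+b\to\infty).
\]
\end{thm}

\begin{cor}\label{plane}
Every principal planar projection of a sponge has a box dimension, namely $\bd\pi_{xy}F=\max\{p_x+q_{xy},\,p_y+q_{yx}\}$. In particular, every sponge in $\R^2$ has a box dimension.
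\end{cor}

This proves the conjecture on planar projections stated in \cite[Section 3]{FJ}. Banaji's examples \cite[Theorem 1.2 and Corollary 1.3]{Ban} have diagonal matrices. They show that the OSC cannot be dropped from Theorem \ref{main}, and that existence fails in $\R^4$ even under strong separation.

Our last theorem concerns the line. For a graph-directed system, let $Q_n$ be the largest number of distinct maps $\varphi_w$, with $w$ a path of length $n$, that have a common ratio $r$ and whose translations lie in an interval of length $|r|$.

\begin{thm}\label{line}
If a graph-directed system on the line is tame and its limit set has upper box dimension less than $1$, then $\log Q_n=o(n)$.
\end{thm}

The conclusion is a form of the asymptotically weak separation condition, see \cite{BF}.

\begin{cor}\label{qa}
The limit set $E$ of a tame, strongly connected system satisfies $\qad E=\bd E$. This applies to every self-similar set in $\R$ whose ratios are algebraic, or commensurable, or all equal.
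\end{cor}

We have not proved Corollary \ref{qa} for systems that are not tame. Theorems \ref{main} and \ref{planar} do not need it, and hold for all ratios.

\section{Some notation}\label{notation}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on data fixed at that point, and $A\approx B$ if $A\lesssim B\lesssim A$. Balls are closed. The dyadic interval of length $2^{-\ell}$ containing $u$ is $D_\ell u$. Entropy and mutual information are $H$ and $I$. Besides the chain rule and Pinsker's inequality, we use three standard facts.

If an event has probability $p$ under the joint law of $(A,B)$ and probability $q$ under the product of the marginals, then
\begin{equation}\label{fano}
p\log(1/q)\le I(A;B)+1 .
\end{equation}
For a stationary process $(\omega_t)$ on a finite alphabet, with entropy rate $h$, both the past $(\omega_t)_{t<0}$ and the future $(\omega_t)_{t\ge n}$ have mutual information with $\omega_0\cdots\omega_{n-1}$ equal to
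\begin{equation}\label{stat}
H(\omega_0\cdots\omega_{n-1})-nh=o(n).
\end{equation}
Finally, independent finitely supported real random variables satisfy the Kaimanovich--Vershik inequality \cite{KV}
\begin{equation}\label{kv}
H\Big(X+\sum_jU_j\Big)-H(X)\le\sum_j\big(H(X+U_j)-H(X)\big).
\end{equation}

\section{Proof of Theorem \ref{line}}

We show that large clusters produce an ergodic measure for which the coded point does not determine the map of the first $n$ letters. We then show that the projected measure would have to be almost translation invariant at many scales, which its dimension forbids. Ergodic measures on overlapping self-similar sets were studied under exponential separation in \cite{JR}.

Let $\Sigma$ be the space of infinite paths $\omega=\omega_0\omega_1\cdots$, with shift $\sigma$. Let $\rho<1$ be the largest modulus of an edge ratio. Write $Y_t$ for the point coded by $\sigma^t\omega$, and put
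\[
g_n=\varphi_{\omega_0\cdots\omega_{n-1}},\qquad R_n=r_{\omega_0\cdots\omega_{n-1}},\qquad Z_n=Y_0/R_n .
\]
Thus $Y_0=g_n(Y_n)$. Under an invariant measure $\nu$, the sequence $H(g_n\mid Y_0)$ is subadditive, because $g_n$ and $Y_0$ determine $Y_n$. We set
\[
\kappa(\nu)=\lim_n\tfrac1nH(g_n\mid Y_0)=\inf_n\tfrac1nH(g_n\mid Y_0).
\]

\subsection{An ergodic measure}

\begin{lma}\label{ergodic}
If $\log Q_n\ne o(n)$, then $\kappa(\nu)>0$ for some ergodic $\nu$.
\end{lma}

\begin{proof}
Suppose $Q_N\ge2^{cN}$ for infinitely many $N$, where $c>0$. For such $N$, take $Q_N$ paths with distinct maps as in the definition, and a point $u$ of the interval containing their translations. Choose one of the paths uniformly at random, extend it in a fixed way to $\omega\in\Sigma$, and put $u_t=g_t^{-1}(u)$. Then $|u_N|\le1$, so $|u_t-Y_t|\le2\rho^{N-t}$ for $t\le N$. Let $\nu_N$ be the law of $(\sigma^t\omega,u_t)$, with $t$ uniform in $\{0,\dots,N-1\}$. Along a subsequence, $\nu_N$ converges weakly to the law of $(\omega,Y_0)$ under an invariant measure $\nu$.

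Fix $n$, and cut the first $N$ letters into pieces of length $n$, with shorter pieces at the ends. The maps of the pieces determine $g_N$, and the maps of those before a cut at time $t$ determine $u_t$. The chain rule, averaged over the $n$ ways of cutting, gives
\[
cN\le H(g_N)\le\frac1n\sum_{t<N}H(g_n\circ\sigma^t\mid u_t)+O(n).
\]
By concavity, the conditional entropy of $g_n$ given the real coordinate under $\nu_N$ is therefore at least $cn-o(1)$ as $N\to\infty$. This conditional entropy is upper semicontinuous under weak convergence, since it is an infimum over finite partitions of $\R$ into intervals whose endpoints are not atoms of the limit. Hence $\kappa(\nu)\ge c$.

The same observation shows that $\kappa$ is upper semicontinuous. It is convex, since mixing two measures raises $H(g_n\mid Y_0)$ above the corresponding average by at most $1$. By Bauer's maximum principle, $\kappa$ attains its maximum at an ergodic measure.
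\end{proof}

Fix an ergodic $\nu$, extended to two-sided paths. Write $\kappa=\kappa(\nu)$ and let $\mu$ be the law of $Y_0$. It remains to prove that $\kappa=0$. By Feng and Hu \cite[Theorem 2.8]{FH}, the projection of an ergodic measure under a self-similar system is exact dimensional, whatever the overlaps. So $\mu$ has an exact dimension $\alpha$, and $\alpha<1$ by hypothesis. Note that $H(R_n)=O(\log n)$, since $R_n$ takes polynomially many values.

\begin{lma}\label{coarse}
Both $H(g_n\mid R_n,Z_n)$ and $H(g_n\mid R_n,\lfloor Z_n\rfloor)$ equal $\kappa n+o(n)$.
\end{lma}

\begin{proof}
The first is at least $H(g_n\mid Y_0)-H(R_n)$, and is at most the second. Fix $m$ and $k$. Given $R_n$, $\lfloor Z_n\rfloor$ and $g_t$, the point $Y_t$ lies in a known interval of length $|R_n/R_t|\le\rho^{n-t}$. Unless $n-t=O(k)$, this leaves at most two possibilities for $D_kY_t$. Cutting into pieces of length $m$ and using stationarity,
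\[
H(g_n\mid R_n,\lfloor Z_n\rfloor)\le\frac nm\big(H(g_m\mid D_kY_0)+1\big)+O_{k,m}(1).
\]
Divide by $n$, and let $n$, $k$ and $m$ tend to infinity in turn.
\end{proof}

The next lemma is a version, valid at every scale, of Hochman's uniform entropy dimension \cite{H}.

\begin{lma}\label{unsat}
If $\alpha<s<1$ then, as $m\to\infty$,
\[
\sup_{\ell\ge0}\ \Pb\Big(\mu\big(B(Y_0,2^{-\ell-m})\big)\le2^{-sm}\mu\big(B(Y_0,2^{-\ell})\big)\Big)\to0 .
\]
\end{lma}

\begin{proof}
Let $A=\log\big(\mu(D_\ell Y_0)/\mu(D_{\ell+m}Y_0)\big)\ge0$. Since $\E[\mu(B(Y_0,2^{-\ell}))/\mu(D_\ell Y_0)]\le3$, it suffices to prove that $\Pb(A>sm)\to0$ for each $s>\alpha$. This and all the estimates below are uniform in $\ell$.

We first bound the mean. Put $e(\ell)=H(D_\ell Y_0)$, so that $e(m)=\alpha m+o(m)$ and $\E A=e(\ell+m)-e(\ell)$. By the ergodic theorem we can choose $n\approx m$ with $\E\big|\log|R_n|+m\big|=o(m)$. Lemma \ref{coarse} gives
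\[
I(g_n;Y_0)\le H(R_n,\lfloor Z_n\rfloor)+o(m)\le e(m)+\E\log(2+2^{-m}/|R_n|)+o(m)=\alpha m+o(m).
\]
Given $g_n$ and $D_\ell Y_n$, there are at most $2+2^m|R_n|$ possibilities for $D_{\ell+m}Y_0$. Hence
\[
e(\ell+m)\le I(g_n;Y_0)+H(D_{\ell+m}Y_0\mid g_n)\le\alpha m+e(\ell)+o(m),
\]
that is, $\E A\le\alpha m+o(m)$.

Next we show that $\Pb(A<\beta m)\to0$ for $0<\beta<\alpha$. Call a dyadic interval of level $\ell+m$ \emph{heavy} if it has more than $2^{-\beta m}$ times the mass of its ancestor of level $\ell$. Call a path $w$ \emph{stopping} if $|r_w|\le2^{-\ell}$ and no shorter prefix has this property. In that case $|r_w|\approx2^{-\ell}$, and the points of $[0,1]$ that $\varphi_w$ sends into heavy intervals lie in a union $T(w)$ of $\lesssim2^{\beta m}$ dyadic intervals of level $m$. By stationarity,
\[
\Pb(A<\beta m)\le\sum_t\Pb\big(\omega_{-t}\cdots\omega_{-1}\text{ is stopping and }Y_0\in T(\omega_{-t}\cdots\omega_{-1})\big).
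\]
For a given past, only boundedly many $t$ give a stopping path. So the sum is $\lesssim\Pb(Y_0\in T)$, where $T$ depends only on the past and is a union of $\lesssim2^{\beta m}$ intervals of level $m$.

Let $T'$ be the union of the intervals of level $m$ with mass at most $2^{-(\alpha+\beta)m/2}$. By exact dimensionality, $\mu(T')\to1$. If $Y_0$ were independent of the past, the event $Y_0\in T\cap T'$ would have probability $\lesssim2^{-(\alpha-\beta)m/2}$. The first $O(m)$ letters determine $D_mY_0$ up to two possibilities, so by \eqref{stat} its mutual information with the past is $o(m)$. Now \eqref{fano} gives $\Pb(Y_0\in T\cap T')\to0$, as required.

Finally, $\E A\ge\beta m\,\Pb(A\ge\beta m)+(s-\beta)m\,\Pb(A>sm)$. Let $m\to\infty$ and then $\beta\uparrow\alpha$, or take $\beta=0$ if $\alpha=0$.
\end{proof}

\subsection{Two lemmas on scales}

The following lemma is the only place where tameness is used. Its idea, to play pairs of atoms against the small size of iterated sumsets, is the central idea of \cite{O,KK}. We use the averaged entropy of \cite{V}.

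\begin{lma}\label{scales}
Let $\xi$ be a random variable with values in $\Xi=\{\tau_w/r_w: w\text{ a path of length }n\}$. For each $\ell\ge0$, let $\xi_\ell$ be a random variable, coupled with $\xi$, whose law is at most twice that of $\xi$. Put $a_\ell=\Pb(2^{-\ell-1}<|\xi-\xi_\ell|\le2^{-\ell})$. Then for all integers $K\ge2$,
\[
\#\{\ell:a_\ell\ge1/K\}\lesssim n\log K ,
\]
with a constant depending only on the system.
\end{lma}

\begin{proof}
We claim that the $K$-fold sumset of $\Xi$ has at most $K^{O(n)}$ elements. We have $\tau_w/r_w=\sum_{t=1}^n\tau_{w_t}/r_{w_t\cdots w_n}$, and any path decomposes into a simple path and simple cycles. So each term is an element of a fixed finite set multiplied by at most $n$ reciprocals of ratios of simple cycles.

If these ratios are multiplicatively dependent, their moduli are powers of one number and there are $O(n)$ possible terms. The number of sums of $Kn$ of them is at most $\binom{Kn+O(n)}{O(n)}=K^{O(n)}$. If the ratios are algebraic, choose an integer $b$ such that $b/r$ is an algebraic integer for each of them. Then $b^n$ times any of the products is an integer of a fixed number field, with coordinates of size $2^{O(n)}$ in an integral basis. The number of sums is at most $(K2^{n})^{O(1)}\le K^{O(n)}$. This proves the claim.

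Let $S$ be the sum of $K$ independent copies of $\xi$, so $H(S)\lesssim n\log K$. Let $H(S;r)$ be the entropy of the cell containing $S$ in a grid of mesh $r$, averaged over translations of the grid. The increment $H(S;r)-H(S;2r)$ is an average of conditional entropies, so it is non-negative and concave in the law of $S$. For the uniform law on two points at distance $\delta\in(r/2,r]$, it equals $\delta/(2r)\ge1/4$.

Suppose that $a_\ell\ge1/K$. The law of $\xi$ is a mixture in which, with weight $2/3$, one samples the pair $(\xi,\xi_\ell)$ and picks one of its entries with a fair coin. With probability at least $1-e^{-2/3}$, one of the $K$ summands comes from a pair at distance in $(2^{-\ell-1},2^{-\ell}]$. Conditioning on everything except the coin of the first such summand gives $H(S;2^{-\ell})-H(S;2^{1-\ell})\ge1/10$. The increments sum to at most $H(S)$, and the lemma follows.
\end{proof}

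Fix $m\ge1$. Given a measure $\lambda$ and a half-open interval $J$ of positive mass, divide $J$ into $4^m$ equal parts and let $\lambda[J]$ be the probability vector of their relative masses.

\begin{lma}\label{shift}
Let $0<\eta<1$ with $\eta2^m\ge10$. Suppose that $J$ has length $2^mr$, that $u\in J$ is at distance at least $\eta2^mr$ from its endpoints, and that $r/2<|\delta|\le r$. If $\|\mu[J]-\mu[J+\delta]\|_1\le2\cdot4^{-m}$, then
\[
\mu(B(u,r))\le20\,\eta^{-1}2^{-m}\mu(J).
\]
\end{lma}

\begin{proof}
Let $\delta'=\delta$ if $\mu(J+\delta)\ge\mu(J)$, and $\delta'=-\delta$ otherwise. For an interval $B$, let $B^+$ be its closed $2^{-m}r$-neighbourhood. If $B^+\subset J\cap(J+\delta)$, then
\[
\mu(B^++\delta')\ge\mu(B)-2\cdot4^{-m}\mu(J).
\]
To see this, apply the hypothesis to the union of the parts that meet $B$, using the parts of $J$ in the first case and of $J+\delta$ in the second.

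Put $K=\lfloor\eta2^{m-1}\rfloor$, $B_0=B(u,r)$ and $B_{k+1}=B_k^++\delta'$. For $k\le K$ we have $B_k\subset B(u+k\delta',2r)\subset J\cap(J+\delta)$, and no point lies in more than nine of these intervals. Hence $(K+1)\big(\mu(B_0)-2K4^{-m}\mu(J)\big)\le9\mu(J)$, which gives the result.
\end{proof}

\subsection{Proof of the theorem}

Fix a small $\eta>0$. By Lemma \ref{unsat} we can fix $m$, with $\eta2^m\ge10$, such that for all $\ell\ge m$
\begin{equation}\label{notflat}
\Pb\Big(\mu\big(B(Y_0,2^{-\ell})\big)\le20\,\eta^{-1}2^{-m}\mu\big(B(Y_0,2^{m-\ell})\big)\Big)\le\eta .
\end{equation}
Let $n$ be large and abbreviate $g=g_n$, $R=R_n$, $Y=Y_n$ and $Z=Z_n$. Then $Y$ has law $\mu$, and $Z=Y+\xi$ with $\xi=g(0)/R\in\Xi$. Knowing $g$ is the same as knowing $(R,\xi)$. Let $\mu_g$ be the law of $Y$ given $g$, and $\lambda_R$ the law of $Z$ given $R$. Let $\zeta$ be uniform on $[0,1)$ and independent of everything else, and put $J_\ell(u)=u-\zeta2^{-\ell}+[0,2^{-\ell})$.

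\vspace{2mm}
\noindent\emph{Step 1: $\mu$ near $Y$ looks like $\lambda_R$ near $Z$.} Let $D_\ell^\theta$ be the dyadic grid translated by $\theta$. By the chain rule, for each $\theta$,
\begin{align*}
\sum_{\ell\ge0}I(g;D^\theta_{\ell+2m}Y\mid D^\theta_\ell Y)&\le2m\,I(g;Y),\\
\sum_{\ell\ge0}I(g;D^\theta_{\ell+2m}Z\mid R,D^\theta_\ell Z)&\le2m\big(H(g\mid R,\lfloor Z\rfloor)+1-H(g\mid R,Z)\big).
\end{align*}
Both right-hand sides are $o(n)$, by \eqref{stat} and Lemma \ref{coarse}. For $\theta$ uniform on $[0,1)$, the cell $D_\ell^\theta u$ has the law of $J_\ell(u)$. So the $\ell$th term of the first sum, averaged over $\theta$, is the expected relative entropy of $\mu_g[J_\ell(Y)]$ with respect to $\mu[J_\ell(Y)]$. The law of $Z$ given $g$ is the translate of $\mu_g$ by $\xi$. So the $\ell$th term of the second sum averages to the expected relative entropy of the same vector $\mu_g[J_\ell(Y)]$ with respect to $\lambda_R[J_\ell(Z)]$. By the inequalities of Pinsker and Markov, the probabilities
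\[
b_\ell=\Pb\Big(\big\|\mu[J_\ell(Z-\xi)]-\lambda_R[J_\ell(Z)]\big\|_1>4^{-m}\Big)
\]
satisfy $\sum_{\ell\ge0}b_\ell=o(n)$.

\vspace{2mm}
\noindent\emph{Step 2: resampling.} Let $p$ be the conditional law of $\xi$ given $(R,Z)$. For $\ell\ge0$, sample $\xi_\ell$ from the normalised restriction of $p$ to $B(\xi,2^{-\ell})$, and put $a_\ell=\Pb(|\xi-\xi_\ell|>2^{-\ell-1})$. For every $v$ and $r$,
\[
\int_{B(v,r)}\frac{dp(u)}{p(B(u,r))}\le2,
\]
because each half of $B(v,r)$ is contained in $B(u,r)$ for every $u$ in that half. Thus the law of $(R,Z,\xi_\ell)$ is at most twice that of $(R,Z,\xi)$.

Let $\ell\ge m$. Outside an event of probability $3b_{\ell-m}$, both $\mu[J_{\ell-m}(Z-\xi)]$ and $\mu[J_{\ell-m}(Z-\xi_\ell)]$ are within $4^{-m}$ of $\lambda_R[J_{\ell-m}(Z)]$. If also $\eta\le\zeta\le1-\eta$ and $|\xi-\xi_\ell|>2^{-\ell-1}$, then Lemma \ref{shift} applies with $u=Y$, $r=2^{-\ell}$ and $\delta=\xi-\xi_\ell$. It places $Y$ in the event of \eqref{notflat}. Therefore
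\begin{equation}\label{asmall}
a_\ell\le3b_{\ell-m}+3\eta\qquad(\ell\ge m).
\end{equation}

\noindent\emph{Step 3: summing over scales.} Define $\beta_\ell$ by $1-\beta_\ell=p(B(\xi,2^{-\ell-1}))/p(B(\xi,2^{-\ell}))$, so that $\E\beta_\ell=a_\ell$. Partitioning $\R$ into intervals of length $2^{-\ell-1}$ shows that $\E[(1-\beta_\ell)^{-1}]\le5$. The measure $p$ is finitely supported in $[Z-1,Z]$. Using $-\ln(1-\beta)\le\beta/\sqrt{1-\beta}$ and the Cauchy--Schwarz inequality,
\[
H(g\mid R,Z)=\E\log\frac1{p(\{\xi\})}=\sum_{\ell\ge0}\E\log\frac1{1-\beta_\ell}\le4\sum_{\ell\ge0}\sqrt{a_\ell}.
\]
By \eqref{asmall}, only $o(n)$ indices have $a_\ell>4\eta$. By Lemma \ref{scales}, there are $\lesssim nj$ indices with $2^{-j}<a_\ell\le2^{1-j}$. With Lemma \ref{coarse} this gives
\[
\kappa\lesssim\sum_{j:\,2^{-j}<4\eta}j\,2^{-j/2},
\]
where the constant is independent of $\eta$. Letting $\eta\to0$ shows that $\kappa=0$. By Lemma \ref{ergodic}, the theorem follows. \qed

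\begin{proof}[Proof of Corollary \ref{qa}]
We may assume that $s=\bd E<1$. Cover $E\cap B(u,R)$ by sets $\varphi_w(E)$ that meet $B(u,R)$ and have $|r_w|\approx R$. The paths have length $O(\log(1/R))$, and there are $R^{-o(1)}$ possible lengths and ratios. By Theorem \ref{line}, only $R^{-o(1)}$ distinct maps occur. Hence $N_r(E\cap B(u,R))\lesssim R^{-\eps}(R/r)^{s+\eps}$ for each $\eps>0$. If $r\le R^{1+\theta}$, then $R^{-\eps}\le(R/r)^{\eps/\theta}$. Since $\eps$ is arbitrary, $\qad E\le s$.
\end{proof}

\section{Proof of Theorem \ref{planar}}

\subsection{Independence lemma}

Let $\hat h$ be the absolute logarithmic Weil height. We use the following theorem of Zhang \cite{Z}, see also \cite[Chapter 4]{BG}. \emph{If no component of a curve in $\mathbb{G}_m^2$ over $\overline\Q$ is a torsion translate of a subtorus, then for some $\eps>0$ only finitely many of its algebraic points $(u,v)$ have $\hat h(u)+\hat h(v)<\eps$.} The way we apply it follows Lenstra's gap principle for lacunary polynomials \cite{L}.

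\begin{lma}\label{indep}
Let $\Lambda,\gamma$ be non-zero reals that are multiplicatively independent and not both algebraic. Let $\Delta\subset\R$ be a finite set containing $0$, let $J\in\mathbb{N}$ and $C\ge1$. The following holds for all large $m$, with $k=\lceil\sqrt m\rceil$.

Let $P_0,\dots,P_{J-1}$ be polynomials with coefficients in $\Delta$. Suppose that their exponents all lie in one union of intervals of length at most $Cm$, separated by gaps of length at least $m/C$. If $\sum_j\gamma^{jk}P_j(\Lambda)=0$, then $P_j(\Lambda)=0$ for every $j$.
\end{lma}

\begin{proof}
Let $\mathbb{L}=\Q(\Lambda,\gamma)$. Taking coordinates in an $\mathbb{L}$-basis of the span of $\Delta$ and clearing denominators, we may assume that each element of $\Delta$ is an integer polynomial in $\Lambda,\gamma$ of degree at most some fixed $d_0$. Then $P_j(\Lambda)=f_j(\Lambda,\gamma)$, where $f_j\in\Z[u,v]$ has degree at most $d_0$ in $v$. If $\gamma$ is transcendental over $\Q(\Lambda)$ and $k>d_0$, the terms $\gamma^{jk}f_j(\Lambda,\gamma)$ involve different powers of $\gamma$ and we are done. So assume that $\gamma$ is algebraic over $\Q(\Lambda)$. Then $\Lambda$ is transcendental, and $\mathbb{L}$ is a function field of one variable over $\Q$.

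We first show that the relation splits at each gap. Write it as $A+B=0$, where $A$ collects the exponents at most $e$, and $B$ those at least $e+m/C$. Consider a place of $\mathbb{L}/\Q$, and write $\ord^-=\max\{0,-\ord\}$. If $\ord\Lambda\ge0$, then
\[
\ord A=\ord B\ge(e+m/C)\ord\Lambda-(Jk+d_0)\ord^-\gamma .
\]
If $\ord\Lambda<0$, then $\ord A\ge(e+d_0)\ord\Lambda-(Jk+d_0)\ord^-\gamma$. Let $d_\Lambda\ge1$ and $d_\gamma$ be the degrees of the polar divisors of $\Lambda$ and $\gamma$. If $A\ne0$, summing over all places, weighted by their degrees, gives
\[
0\ge(m/C-d_0)d_\Lambda-(Jk+d_0)d_\gamma ,
\]
which is false for large $m$. So we may treat each interval of exponents separately, and assume that $\deg P_j\le Cm$. The moduli of the coefficients of $f_j$ then sum to $O(m)$.

Let $f\in\Z[u,v]$ be the irreducible polynomial vanishing at $(\Lambda,\gamma)$. No component of the curve $f=0$ is a torsion translate of a subtorus, since otherwise $f$ would divide a Laurent binomial $u^av^b-1$ with $(a,b)\ne(0,0)$. By Zhang's theorem, for all but finitely many roots of unity $\zeta$ there is $v_\zeta\ne0$ with $f(\zeta,v_\zeta)=0$ and $\hat h(v_\zeta)\ge\eps$, where $\eps>0$ depends only on $f$.

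Since $f$ divides $\sum_jv^{jk}f_j$, the number $v_\zeta^k$ is a root of $\sum_jf_j(\zeta,v_\zeta)T^j$. The height of a root of a non-zero polynomial exceeds the projective height of its coefficients by at most $\log2$. So, if this polynomial is non-zero,
\[
k\,\hat h(v_\zeta)\le d_0\,\hat h(v_\zeta)+O(\log m),
\]
which is false for large $m$. Thus each $f_j$ vanishes at infinitely many points of the curve. It is therefore divisible by $f$, and $P_j(\Lambda)=0$.
\end{proof}

\subsection{Counting lemma}

Call a block \emph{columnar} if any two of its words have either disjoint $x$-intervals, or the same $x$-map and disjoint $y$-intervals. A columnar block is separated.

\begin{lma}\label{column}
Let $B$ be a block in which distinct words with the same $x$-map have disjoint $y$-intervals. Suppose that every interval of length $2^{-\chi_x(B)}$ contains at most $Q$ distinct $x$-translations of words in $B$. Then $B$ contains a columnar block with at least $|B|/(2Q)$ words.
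\end{lma}

\begin{proof}
Partition $\R$ into half-open intervals of that length. In each interval, keep only the words with the most common $x$-translation. Then keep the even-numbered intervals or the odd-numbered ones, whichever have more words.
\end{proof}

If $p_x<1$ and $\Omega$ is any fixed block, then Theorem \ref{line} applies to the $x$-maps of $\Omega$. Indeed, they have a common ratio and their attractor lies in $\pi_xF$. So for subsets of $\Omega^K$ we may take $Q=2^{o(K)}$ in Lemma \ref{column}.

\begin{prop}\label{count}
Suppose that $p_x<1$, and fix $L>0$. Let $W_n$ be blocks of lengths $m_n\to\infty$, each consisting of words of a single type. Suppose that any two words of $W_n$ have either disjoint $y$-intervals, or $x$-translations more than $2^{-Lm_n}$ apart. Then
\[
\log|W_n|\le p_x\chi_x(W_n)+q_{xy}\chi_y(W_n)+o(m_n).
\]
\end{prop}

\begin{proof}
If the $x$-system is tame, then Theorem \ref{line} and Lemma \ref{column} give a separated block inside $W_n$ with $|W_n|2^{-o(m_n)}$ words. The conclusion then follows from the definition of $q_{xy}$.

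Assume from now on that the $x$-system is not tame. The ratio of any cycle is a quotient of $x$-ratios of diagonal words. So these $x$-ratios are neither all algebraic nor pairwise multiplicatively dependent. It follows that for any one of them, $\Lambda$, there is another, $\gamma$, satisfying the hypothesis of Lemma \ref{indep}. If $\Lambda$ is algebraic we take $\gamma$ transcendental, and otherwise we take any $\gamma$ independent of $\Lambda$.

Passing to a subsequence, assume that $\type(W_n)/m_n\to\mathbf{t}$ and $\log|W_n|/m_n\to h$. Let $h^*$ be the limit, as $\eps\to0$, of the supremum of $\log|V|/\len V$ over separated blocks $V$ of a single type with $\type(V)/\len V$ within $\eps$ of $\mathbf{t}$. Single words of $W_n$ are such blocks, so $0\le h^*\le\log|\I|$. Since $\chi_x$ and $\chi_y$ are linear in the type, it suffices to prove that $h\le h^*$.

\vspace{2mm}
\noindent\emph{Step 1: a filler.} Fix $\eps>0$ and $J\in\mathbb{N}$. There is a columnar block $V$ of a single type such that $\type(V)/\len V$ is within $\eps$ of $\mathbf{t}$ and
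\begin{equation}\label{filler}
\frac{\log|V|}{\len V}\ge h^*-\eps,\qquad(1+\eps)\frac{\type(V)}{\len V}>\mathbf{t}\ \text{ in every coordinate}.
\end{equation}
To obtain it, start from a nearly optimal separated block whose normalised type is very close to $\mathbf{t}$. Take a high power, apply Lemma \ref{column}, and append a fixed diagonal word that uses every edge. Let $\Lambda$ be the $x$-ratio of $V$. Choose $\gamma$ as above, and let $c$ be a diagonal word with $x$-ratio $\gamma$.

\vspace{2mm}
\noindent\emph{Step 2: periods.} Let $n$ be large, and write $W=W_n$ and $m=m_n$. Let $\rho<1$ be the largest modulus of an entry of the matrices $A_i$. Put
\[
C_0=\frac{L+1}{\log(1/\rho)},\qquad k=\lceil\sqrt m\rceil,\qquad M=\Big\lfloor\frac{(1+\eps)m}{\len V}\Big\rfloor,\qquad N=\Big\lceil\frac{C_0m}{\len V}\Big\rceil .
\]
Note that $C_0$ does not depend on $V$, $\eps$ or $J$. By \eqref{filler}, the circulation $M\type(V)-\type(W)-Jk\type(c)$ is strictly positive, so it is the type of a diagonal word $\bar w$. For $0\le j<J$ define the block
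\[
\Omega_j=\big\{w\,\bar w\,c^{jk}\,v_0\cdots v_{N-1}\,c^{(J-j)k}:\ w\in W,\ v_i\in V\big\}.
\]
Its words all have type $(M+N)\type(V)$, and hence $x$-ratio $\Lambda^{M+N}$.

Let $K$ be large. A word of $\Omega_j^K$ is specified by its entries $w_l\in W$ and $v_{l,i}\in V$, for $0\le l<K$ and $0\le i<N$. Writing $\tau$ for the $x$-translation, put
\[
X=\sum_l\Lambda^{l(M+N)}\tau(w_l),\qquad U=\sum_{l,i}\Lambda^{l(M+N)+i}\tau(v_{l,i}).
\]
Up to an additive constant, the $x$-translation of the word is $T_j=X+\beta\gamma^{jk}U$, where $\beta\ne0$ is the $x$-ratio of $w\bar w$.

We claim that two distinct words of $\Omega_j^K$ with the same $X$ and the same $U$ have disjoint $y$-intervals. Consider the first entries in which they differ. It is enough to show that these entries have disjoint $y$-intervals, so suppose that they do not. If the entries lie in $W$, their $x$-translations are more than $2^{-Lm}$ apart. The later terms of $X$ cannot make up this difference, since $\sum_{l\ge1}|\Lambda|^{l(M+N)}\le2\rho^{C_0m}<2^{-Lm}$. If the entries lie in $V$, their $x$-translations are more than $|\Lambda|$ apart, because $V$ is columnar. The later terms of $U$ cannot make up this difference either, since any two $x$-translations in $V$ differ by at most $1-|\Lambda|$. This proves the claim.

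\vspace{2mm}
\noindent\emph{Step 3: choosing $j$.} Choose all the entries uniformly and independently, and let $U_0,\dots,U_{J-1}$ be independent copies of $U$, independent of $X$. The exponents of $\Lambda$ in $U$ form runs of length $N\approx m$ separated by gaps of length $M\approx m$. We apply Lemma \ref{indep} with $\Delta=\tau(V)-\tau(V)$. If $n$ is large enough, independently of $K$, it shows that $\sum_j\gamma^{jk}U_j$ determines every $U_j$. Therefore
\[
H\Big(X+\beta\sum_j\gamma^{jk}U_j\Big)\ge H\Big(\sum_j\gamma^{jk}U_j\Big)=J\,H(U).
\]
By \eqref{kv}, some $j$ has $H(T_j)-H(X)\ge H(U)-H(X)/J$. For this $j$,
\[
H(U\mid T_j)=H(X)+H(U)-H(T_j)\le\frac{H(X)}J\le\frac{K\log|W|}J .
\]
For each value of $T_j$, keep only the words of $\Omega_j^K$ with the most common value of $U$. By Jensen's inequality, at least a proportion $2^{-H(U\mid T_j)}$ of the words remain. Remaining words with the same $x$-map have the same $X$ and $U$, so they have disjoint $y$-intervals. Lemma \ref{column} now gives a separated block $B\subset\Omega_j^K$ with
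\[
\log|B|\ge K\big((1-1/J)\log|W|+N\log|V|\big)-o(K).
\]

\noindent\emph{Step 4: conclusion.} The block $B$ has length $K(M+N)\len V$ and the same normalised type as $V$. Letting $K\to\infty$ and then $n\to\infty$, we obtain such blocks with $\log|B|/\len B$ asymptotically at least
\[
\frac{(1-1/J)h+C_0(h^*-\eps)}{1+\eps+C_0}.
\]
Letting $\eps\to0$ and $J\to\infty$ gives $h^*\ge(h+C_0h^*)/(1+C_0)$, that is, $h\le h^*$.
\end{proof}

Changing $a$ or $b$ by $t$ changes $\log N_{xy}(a,b)$ by at most $|t|+O(1)$, and $\Theta_{xy}$ is Lipschitz and homogeneous. So it suffices to prove Theorem \ref{planar} for $(a,b)=(na_0,nb_0)$, with $a_0,b_0>0$ fixed and $n\to\infty$.

\subsection{Proof of lower bound}

Let $W$ be a separated block, write $\chi_x=\chi_x(W)$ and $\chi_y=\chi_y(W)$, and put $k=\lfloor\min\{a/\chi_x,b/\chi_y\}\rfloor$. The rectangles of $W^k$ are disjoint, and are at least as large as a grid cell in both directions. So each cell meets at most four of them. Each rectangle contains a copy of $\pi_{xy}F$. One of $a-k\chi_x$ and $b-k\chi_y$ is bounded, and projecting onto the other axis shows that this copy meets at least $2^{p_x(a-k\chi_x)+p_y(b-k\chi_y)-o(n)}$ cells. By \eqref{deficit},
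\[
\log N_{xy}(a,b)\ge p_xa+p_yb-kD(W)-o(n)\ge p_xa+\Big(p_y-\frac{D(W)}{\chi_y}\Big)b-o(n).
\]
Taking the supremum over $W$ gives the lower bound $p_xa+q_{xy}b-o(n)$. Exchanging $x$ and $y$ gives the other one.

\subsection{Proof of upper bound}

Stop each infinite word at the first prefix $w$ with $\chi_x(w)\ge a$ or $\chi_y(w)\ge b$. The stopped words have length $\approx n$ and fall into polynomially many types. So it suffices to count the cells that meet $\bigcup_{w\in W'}\pi_{xy}S_w(F)$, where $W'$ is the set of stopped words of one type. Write $\chi_x=\chi_x(W')$ and $\chi_y=\chi_y(W')$. By symmetry we may assume that $\chi_y=b+O(1)$ and $\chi_x\le a+O(1)$.

Let $\delta=2^{-a}$ if $p_x<1$, and $\delta=2^{-\chi_x}$ if $p_x=1$. Group the words of $W'$ according to the cell of the $\delta\times2^{-\chi_y}$ grid that contains $\pi_{xy}S_w(0)$. The sets $\pi_{xy}S_w(F)$ in one group together meet at most $2^{p_x(a-\chi_x)+o(n)}$ cells of the $2^{-a}\times2^{-b}$ grid. If $p_x<1$, this holds because they are translates of one set by at most $O(1)$ cells. If $p_x=1$, it holds because they lie in a rectangle with sides $O(2^{-\chi_x})$ and $O(2^{-b})$.

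Choose one word from each group. Keep at least a quarter of the chosen words, so that both grid indices have constant parity. Append to all of them the same word of bounded length, so that they become diagonal. This gives a block $W$ of a single type, in which any two words have either disjoint $y$-intervals or $x$-translations more than $\delta$ apart. If $p_x=1$, then $W$ is separated. If $p_x<1$, then Proposition \ref{count} applies. In both cases $\log|W|\le p_x\chi_x+q_{xy}b+o(n)$. The logarithm of the number of cells is therefore at most
\[
\log|W|+p_x(a-\chi_x)+o(n)\le p_xa+q_{xy}b+o(n)\le\Theta_{xy}(a,b)+o(n).
\]
This proves Theorem \ref{planar}. Taking $a=b$ gives Corollary \ref{plane}. \qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

\subsection{Covering lemma}

\begin{lma}\label{cover}
Fix $s$. Uniformly over words $w$ with $r_z(w)\approx\delta$,
\[
N_\delta(S_w(F))=\delta^{-s+o(1)}\,\psi^s(w)\qquad(\delta\to0).
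\]
\end{lma}

\begin{proof}
The map $S_w^{-1}$ takes a cube of side $r_z$ to a cuboid with sides $r_z/r_x$, $r_z/r_y$ and $1$. Hence $N_\delta(S_w(F))\approx N_{xy}(\log(r_x/r_z),\log(r_y/r_z))$, and Theorem \ref{planar} applies.
\end{proof}

\subsection{Proof of upper bound}

If $s>s_0$, then the sum of $\psi^s(w)$ over all words is finite. Stop each infinite word at the first prefix with $r_z(w)\le\delta$, and sum Lemma \ref{cover} over the stopped words. This gives $N_\delta(F)\le\delta^{-s+o(1)}$, so $\ubd F\le s_0$.

\subsection{Proof of lower bound}

Assume the OSC and let $s<s_0$. The words of length $n$ have polynomially many linear parts, and $P(s)>1$. So there are sets of words with a common length and linear part over which the sum of $\psi^s$ is arbitrarily large. A common prefix of bounded length makes these words diagonal. It changes each contraction factor, and hence $\psi^s$, by a bounded factor. We obtain a block $W$ with $|W|\psi^s(W)\ge1$.

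Let $\delta=r_z(W)^k$. By homogeneity, $\psi^s(w)=\psi^s(W)^k$ for $w\in W^k$. Fix a cube $C$ inside the open set. The sets $S_w(C)$, $w\in W^k$, are disjoint translates of one cuboid. If $S_w(F)$ meets a given cube of side $\delta$, then $S_w(C)$ lies in a fixed cuboid of volume $\lesssim|\det A_w|$. So only boundedly many of the sets $S_w(F)$ meet that cube. By Lemma \ref{cover},
\[
N_\delta(F)\gtrsim\sum_{w\in W^k}N_\delta(S_w(F))\ge\delta^{-s+o(1)}.
\]
These values of $\delta$ form a geometric sequence, so $\lbd F\ge s$. Hence $\bd F=s_0$.

\subsection{Comparison of the pressures}

Let $p_{xy}=\bd\pi_{xy}F=\Theta_{xy}(1,1)$. Since $q_{yx}\le p_x$, we have
\begin{equation}\label{compare}
\Theta_{xy}(a,b)\le p_x(a-b)+p_{xy}b\qquad(a\ge b\ge0).
\end{equation}
This says that $\psi^s\le\underline\psi^s$, so $s_0\le\underline{s_0}$. It remains to show that equality holds in \eqref{compare} for the pairs of axes that arise in the three classes.

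For an ordered sponge, $x$ and $y$ are the same for all words, and $\chi_x(W)\le\chi_y(W)$ for every block. Therefore
\[
p_y-q_{xy}=\inf_W\frac{D(W)}{\chi_y(W)}\le\inf_W\frac{D(W)}{\chi_x(W)}=p_x-q_{yx}.
\]
Thus $p_{xy}=p_x+q_{xy}$, and equality holds.

For $S_3$-sponges and $S_2$-partially ordered sponges, some word swaps $x$ and $y$. Then $\pi_{xy}F$ contains an affine image of itself with the axes exchanged. So $p_x=p_y$, and $\Theta_{xy}(a,b)=\Theta_{xy}(b,a)$ by Theorem \ref{planar}. It follows that
\[
\Theta_{xy}(a,b)\ge p_xa+\max\{q_{xy},q_{yx}\}\,b=p_x(a-b)+p_{xy}b .
\]
This completes the proof. \qed

\section{The example of dimension drop}\label{example}

To see how $\psi^s$ differs from $\underline\psi^s$, consider the sponge used in \cite[Section 9]{FJ} to show that $\ubd F<\underline{s_0}$ is possible. Its parameters satisfy $1/N<c<b<a<d=1-b$ and $a+c<1$. It has $N$ maps with linear part $\operatorname{diag}(a,b,1/N)$ and a common projection to the first two coordinates, and one map with linear part $\operatorname{diag}(c,d,1/N)$. For these two coordinates, $p_y=1$ and $p_x=t$, where $a^t+c^t=1$.

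The words of a separated block have distinct projected maps. Since $a^t+c^t=b+d=1$, it follows that $q_{xy}\le0$ and $q_{yx}\le0$. Projecting onto the two axes gives the reverse bound for $\Theta_{xy}$, so $\Theta_{xy}(u,v)=\max\{tu,v\}$. This is strictly less than the right-hand side of \eqref{compare} when $u>v>0$. Hence $\psi^s=\max\{r_x^tr_z^{s-t},\,r_yr_z^{s-1}\}$, with $x,y,z$ the coordinate axes in their usual order, and
\[
\bd F=\max\Big\{t+\frac{\log(Na^t+c^t)}{\log N},\ 1+\frac{\log(Nb+d)}{\log N}\Big\}.
\]
This sponge has separated projections, so it is also covered by \cite{K}.

\end{document}
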